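\documentclass{amsart}

\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{bbm}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\title{A Short Proof of the Betti Geometric Casselman--Shalika Equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\DD}{\mathbb{D}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\k}{\mathbbm{k}}
\newcommand{\scrE}{\mathcal{E}}
\newcommand{\scrF}{\mathcal{F}}
\newcommand{\scrG}{\mathcal{G}}
\newcommand{\scrJ}{\mathcal{J}}
\newcommand{\scrK}{\mathcal{K}}
\newcommand{\scrN}{\mathcal{N}}
\newcommand{\bfXv}{\check{\mathbf{X}}}
\newcommand{\IW}{\mathcal{IW}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\pt}{\mathrm{pt}}
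\newcommand{\pr}{\mathrm{pr}}
\newcommand{\tbox}{\mathbin{\tilde{\boxtimes}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\For}{For}
\DeclareMathOperator{\Kir}{Kir}

\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{theorem}[subsubsection]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[subsubsection]{Remark}

\begin{document}

\begin{abstract}
Sandvik proved that the Satake category of a complex reductive group, over any commutative noetherian ring of finite global dimension, is equivalent to a category of Iwahori--Whittaker perverse sheaves defined through the Kirillov model. The known proofs import the geometric Casselman--Shalika formula from $D$-modules or from $\ell$-adic sheaves. We give a short proof, in the same generality, that works with Betti sheaves throughout and does not assume this formula. Besides standard facts about the Satake category, it needs Artin vanishing, an elementary dimension estimate, and a tensor product argument due to Frenkel, Gaitsgory and Vilonen.
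\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{The Satake Category}

Fix a connected reductive group $G$ over the complex numbers, with affine Grassmannian $\Gr=\L G/\L^+G$. Our sheaves live in the analytic topology, and their coefficient ring $\k$ is commutative, noetherian and of finite global dimension. For every such ring, Mirkovi\'c and Vilonen \cite{MV} identify the category $P_{\L^+G}(\Gr,\k)$ of spherical perverse sheaves with the category $\Rep(G^\vee_\k)$ of finitely generated representations of the dual group.

\subsection{The Geometric Casselman--Shalika Equivalence}

The Satake category has a second description in terms of Iwahori--Whittaker sheaves. It was found for $D$-modules in \cite{ABBGM} and for \'etale sheaves in \cite{BGMRR}, following the global theory of Frenkel--Gaitsgory--Vilonen \cite{FGV}. In the analytic topology there is no exponential local system, and one uses instead the Kirillov model of Gaitsgory and Lysenko \cite{Gai,GL}. This model comes in two versions, indexed by $?\in\{!,*\}$. We reprove the following theorem of Sandvik \cite{San}, under the same standing hypotheses (see \S\ref{ss:notation}).

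\begin{theorem}\label{thm:intro}
For $?\in\{!,*\}$, convolution with the minimal Iwahori--Whittaker sheaf is perverse $t$-exact and induces an equivalence
\[P_{\L^+G}(\Gr,\k)\xrightarrow{\ \sim\ }P_{\IW,?}(\Gr,\k).\]
\end{theorem}

The main point is that standard objects go to standard objects. To show this, \cite{San} passes to $D$-modules twice. A dimension estimate is deduced from the geometric Casselman--Shalika formula of \cite{FGV,NP}, and semisimplicity in characteristic zero is imported from \cite{ABBGM} through the Riemann--Hilbert correspondence. Cass, van den Hove and Scholbach \cite{CvdHS} prove a motivic version of the theorem. They reduce it to a dimension bound, move the bound to positive characteristic by means of cell decompositions, and deduce it there from \cite{BGMRR}, hence again from the Casselman--Shalika formula. Taylor's treatment of standard objects with integer coefficients \cite[\S5]{Tay} also goes through $D$-modules.

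We keep the outline of \cite{BGMRR,San}: identify the images of standard objects, working over $\Z$, and then compare $\Ext$-groups. Four changes shorten the proof and remove these outside inputs.

\begin{enumerate}
\item We use the two Kirillov models together, as the left and right orthogonals of one subcategory of \emph{negligible} complexes. Standard objects are taken in the first model and costandard objects in the second, so no modified sheaf functors are needed. Artin vanishing gives half of the $t$-exactness in each model, and each half transfers to the other model. This works over $\k$ directly, without nearby cycles.
\item Up to negligible complexes, the minimal Iwahori--Whittaker sheaf is a constant sheaf on a hypersurface. The stalk bound we need then reduces to the vanishing of compactly supported cohomology above twice the dimension. We estimate that dimension directly, using torus fixed points (Lemma \ref{lem:dim}).
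\item The only statement needed in characteristic zero is the vanishing of one $\Ext^1$. It follows from the same stalk bound and the existence of duals in $\Rep(G_\Q^\vee)$ (Lemma \ref{lem:ext1}).
\item We compare $D^bP_{\L^+G}(\Gr,\k)$ directly with the triangulated Iwahori--Whittaker category. Thus we construct neither intersection complexes nor projective objects on the Whittaker side.
\end{enumerate}

\begin{remark}
Several of these ideas are borrowed. Lemma \ref{lem:dim} is a form of the nonconstancy of the Whittaker character used in \cite[\S7]{FGV}; see also \cite[\S4]{AR}. Studying cycles in $\Gr$ through the fixed points in their closures goes back to Anderson and Kamnitzer \cite{And,Kam}. The tensor product argument in Lemma \ref{lem:ext1} is adapted from the proof of semisimplicity in \cite[\S6]{FGV}. Working modulo negligible complexes is the viewpoint of \cite{Gai,CvdHS}, and the use of Artin vanishing to bound convolutions is familiar from Hecke categories; see for instance \cite{AB,Tay}. Our contribution is to combine these ideas into a direct proof for Betti sheaves over $\k$. Every statement about Whittaker sheaves that we use is proved below. We do rely on the geometric Satake equivalence.
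\end{remark}

\section{The Affine Grassmannian}

\subsection{Notation}\label{ss:notation}

Let $B^+$ and $B^-$ be opposite Borel subgroups of $G$, let $T=B^+\cap B^-$, and let $U^+$ be the unipotent radical of $B^+$. The roots of $U^+$ are positive, and their sum is $2\rho$. We write $\bfXv\supset\bfXv^+$ for the coweights and the dominant coweights, and $\mu\preceq\lambda$ if $\lambda-\mu$ is a sum of positive coroots. For $\lambda\in\bfXv^+$, the dominant conjugate of $-\lambda$ is denoted $\lambda^*$.

As in \cite{BGMRR,San}, we are given a coweight $\zeta$ with $\langle\alpha,\zeta\rangle=1$ for all simple roots $\alpha$. The strictly dominant coweights are then the elements of $\zeta+\bfXv^+$.

Let $I_u^+\subset\L^+G$ be the preimage of $U^+$ under evaluation at $z=0$. For a simple root $\alpha$, write $U^+=U^\alpha\rtimes U_\alpha$, where $U_\alpha$ is the root subgroup and $U^\alpha$ is the product of the other positive root subgroups. A lift $\dot s_\alpha\in G$ of the simple reflection normalizes $U^\alpha$. After fixing isomorphisms $x_\alpha:\G_a\to U_\alpha$, we obtain characters
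\[\chi^\alpha:I_u^+\to U^+\to U_\alpha\cong\G_a,\qquad \chi=\sum_{\alpha\text{ simple}}\chi^\alpha.\]
The definition of the Kirillov model requires $\chi$ to be surjective, so $G$ is not a torus. Embedding $\G_m$ in $T$ by $\zeta$, we put
\[H=I_u^+\rtimes\G_m,\qquad H_0=\ker(\chi)\rtimes\G_m.\]
Then $H/H_0=\A^1$, and $H$ acts on this line through the group $\G_a\rtimes\G_m$ of affine transformations.

\subsection{Geometry}\label{ss:geometry}

For $\nu\in\bfXv$, let $L_\nu\in\Gr$ be the image of $z^\nu$. For $\lambda\in\bfXv^+$, let $j_\lambda:\Gr^\lambda\hookrightarrow\Gr$ be the $\L^+G$-orbit of $L_\lambda$. Its dimension is $\langle2\rho,\lambda\rangle$, and its closure is the union of the $\Gr^\mu$ with $\mu\preceq\lambda$.

The semi-infinite orbits $S_\nu=\L U^+\cdot L_\nu$ partition $\Gr$. We use three facts about them.
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} We have $\overline{S_\nu}=\bigsqcup_{\eta\preceq\nu}S_\eta$, and $\overline{S_\nu}\setminus S_\nu$ is a hyperplane section of $\overline{S_\nu}$ for a projective embedding of $\Gr$ \cite[Proposition 3.1]{MV}.
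\item\label{G2} We have $\dim(S_\nu\cap\overline{\Gr^\lambda})\le\langle\rho,\lambda+\nu\rangle$ \cite[Theorem 3.2]{MV}.
\item\label{G3} If $x\in S_\nu$, then $\lim_{t\to0}\zeta(t)x=L_\nu$, because $\zeta$ contracts $U^+$.
\end{enumerate}

The $H$-orbits in $\Gr$ are the sets $I_u^+\cdot L_\nu$ for $\nu\in\bfXv$. Call such an orbit \emph{relevant} if $\nu$ is strictly dominant. If the orbit is not relevant, some simple root satisfies $\langle\alpha,\nu\rangle\le0$, and then $U_\alpha$ fixes $L_\nu$. We index the relevant orbits by $\lambda\in\bfXv^+$:
\[i_\lambda:O_\lambda=I_u^+\cdot L_{\zeta+\lambda}=\L^+U^+\cdot L_{\zeta+\lambda}\hookrightarrow\Gr.\]
The orbit $O_\lambda$ is an affine space of dimension $d_\lambda=\langle2\rho,\zeta+\lambda\rangle$, open and dense in $\Gr^{\zeta+\lambda}$. Hence $O_\mu$ meets $\overline{O_\lambda}$ only if $\mu\preceq\lambda$. In particular, $O_0$ is the only relevant orbit in $\overline{O_0}$.

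Evaluation at $z=0$ sends the stabilizer of $L_{\zeta+\lambda}$ in $I_u^+$ into $U^+\cap B^-=1$. So $\chi^\alpha$ and $\chi$ descend to functions $\chi_\lambda^\alpha,\chi_\lambda:O_\lambda\to\A^1$. The map $\chi_\lambda$ is $H$-equivariant and smooth.

\subsection{Constructible Sheaves}

We refer to \cite{Ach} for equivariant constructible derived categories over $\k$. All complexes on $\Gr$ have finite-dimensional support, on which the groups act through quotients of finite type. A \emph{module} is a finitely generated $\k$-module, and $D^b(\k)$ is the bounded derived category of modules.

We use Artin vanishing in the following form \cite[\S3.5]{Ach}. For an affine morphism $f$, the functor $f_*$ is right perverse $t$-exact and $f_!$ is left perverse $t$-exact. If $f$ is an affine embedding, both are $t$-exact.

For $?\in\{!,*\}$, let $\scrJ_?(\lambda)=\scrJ_?(\lambda,\k)={}^pH^0(j_{\lambda?}\underline{\k}[\langle2\rho,\lambda\rangle])$. We take the following from \cite{MV}; see also \cite{BR}.
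\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} We have $\scrJ_!(\lambda,\k)\cong\k\otimes^L_\Z\scrJ_!(\lambda,\Z)$ and $\DD\scrJ_!(\lambda)\cong\scrJ_*(\lambda)$ \cite[Proposition 8.1]{MV}.
\item\label{S2} There is a tensor equivalence $P_{\L^+G}(\Gr,\k)\cong\Rep(G^\vee_\k)$. It sends $\scrJ_!(\lambda)$ and $\scrJ_*(\lambda)$ to the Weyl module and the induced module of highest weight $\lambda$ \cite[\S\S12--13]{MV}.
\end{enumerate}
Over $\Q$, both objects are therefore the simple self-dual perverse sheaf $\IC_\lambda$.

\begin{lemma}\label{lem:satake}\quad
\begin{enumerate}
\item The module $\Ext^n_{P_{\L^+G}(\Gr,\k)}(\scrJ_!(\lambda),\scrJ_*(\mu))$ vanishes unless $n=0$ and $\lambda=\mu$. In that case it is freely generated by the canonical map $\xi_\lambda:\scrJ_!(\lambda)\to\scrJ_*(\lambda)$.
\item Each of the families $\{\scrJ_!(\lambda)\}$ and $\{\scrJ_*(\lambda)\}$ generates $D^bP_{\L^+G}(\Gr,\k)$ as a thick subcategory.
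\end{enumerate}
\end{lemma}

\begin{proof}
(1) The second assertion is adjunction. By \ref{S2}, the first is the classical orthogonality of Weyl and induced modules, which holds over $\Z$ by \cite[II.B.4]{Jan}. To pass to $\k$, recall that every rational representation is a union of finitely generated ones, so these $\Ext$-groups may be computed among all rational representations. They are thus the cohomology of a Hochschild complex. That complex is obtained by extending scalars from the one over $\Z$, whose terms are flat, and the universal coefficient theorem applies.

(2) We show by induction on the support that every perverse $\scrF$ lies in the thick subcategory generated by either family. Let $\Gr^\lambda$ be open in the support of $\scrF$. The kernel and cokernel of $\xi_\lambda$ have smaller support, so the subcategory contains $\scrJ_!(\lambda)$. Write $\scrF|_{\Gr^\lambda}=\underline M[\langle2\rho,\lambda\rangle]$, and choose a finite resolution $P^\bullet\to M$ by projective modules. Adjunction gives a map of complexes $P^\bullet\otimes\scrJ_!(\lambda)\to\scrF$. The cohomology objects of its cone have smaller support than $\scrF$, which completes the induction.
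\end{proof}

\subsection{Convolution}\label{ss:convolution}

Let $\pr,m:\L G\times^{\L^+G}\Gr\to\Gr$ send $[g,x]$ to $gL_0$ and to $gx$. The formula $\scrF\star\scrG=m_*(\scrF\tbox\scrG)$ defines a right action of $D^b_{\L^+G}(\Gr,\k)$ on $D^b_{H_0}(\Gr,\k)$ and on $D^b_H(\Gr,\k)$. Since $m$ is ind-proper, convolution commutes with Verdier duality and extension of scalars. By base change it also commutes with forgetful and averaging functors in the first variable. If $\scrF$ and $\scrG$ are supported on $\overline{\Gr^\nu}$ and $\overline{\Gr^\lambda}$, then $\scrF\star\scrG$ is supported on $\overline{\Gr^{\nu+\lambda}}$.

The map $(\pr,m)$ is an isomorphism onto $\Gr\times\Gr$. In these coordinates the stalk of $\scrF\tbox\scrG$ at $(gL_0,hL_0)$ is $\scrF_{gL_0}\otimes^L\scrG_{g^{-1}hL_0}$, and
\begin{equation}\label{eq:position}
g^{-1}hL_0\in\Gr^\lambda\iff gL_0\in h\,\Gr^{\lambda^*}.
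\end{equation}

\section{The Kirillov Model}

\subsection{Definition and First Properties}

Let $X$ be $\Gr$ or an $H$-variety. The forgetful functor $\For:D^b_H(X,\k)\to D^b_{H_0}(X,\k)$ has a left adjoint $\Av_!$ and a right adjoint $\Av_*$. The two \emph{Kirillov models} of $X$ are the full triangulated subcategories
\[\Kir_?(X,\k)=\ker(\For\circ\Av_?)=\ker(\Av_?)\subset D^b_{H_0}(X,\k),\qquad ?\in\{!,*\}.\]
Morphisms between objects of the two models are taken in $D^b_{H_0}(X,\k)$.

Call an object \emph{negligible} if it lies in the triangulated subcategory generated by the image of $\For$. A \emph{weak equivalence} is a morphism whose cone is negligible.

\begin{lemma}\label{lem:formal}\quad
\begin{enumerate}
\item The categories $\Kir_!$ and $\Kir_*$ are the left and right orthogonals of the negligible objects. Hence, for $\scrF\in\Kir_!$ and $\scrG\in\Kir_*$, the functors $\Hom(\scrF,-)$ and $\Hom(-,\scrG)$ invert weak equivalences.
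\item Let $i$ be the inclusion of an $H$-orbit in $\Gr$. Then $i_!,i_*,i^*,i^!$ preserve negligible objects, $i_!,i^*$ preserve $\Kir_!$, and $i_*,i^!$ preserve $\Kir_*$.
\item On $\Gr$, right convolution preserves negligible objects and both Kirillov models.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is adjunction. The four functors in (2) commute with $\For$, so they preserve negligible objects. The rest of (2) then follows from (1) by adjunction. Part (3) holds because convolution commutes with $\For$, $\Av_!$ and $\Av_*$.
\end{proof}

\subsection{The Affine Line}

A pro-unipotent normal subgroup that acts trivially can be divided out without changing an equivariant derived category. For $X=H/H_0=\A^1$, this gives $D^b_{H_0}(\A^1,\k)=D^b_{\G_m}(\A^1,\k)$. The image of $\For$ consists of the equivariant complexes pulled back along $a:\A^1\to\pt$.

Let $u:\G_m\hookrightarrow\A^1$ and $s:\{0\}\hookrightarrow\A^1$ be the inclusions. For $M\in D^b(\k)$, write $\underline M$ for the constant complex. The two excision triangles of $\underline M_{\A^1}$ rotate to
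\begin{equation}\label{eq:line}
\underline M_{\A^1}\to u_*\underline M\to s_*M[-1]\to,\qquad s_*M[-1]\to u_!\underline M\to\underline M_{\A^1}\to.
\end{equation}

\begin{lemma}\label{lem:line}
The functors $M\mapsto u_*\underline M$ and $M\mapsto u_!\underline M$ are equivalences from $D^b(\k)$ to $\Kir_!(\A^1,\k)$ and $\Kir_*(\A^1,\k)$, respectively. There are weak equivalences $u_*\underline M\to s_*M[-1]\to u_!\underline M$.
\end{lemma}

\begin{proof}
The weak equivalences are those in \eqref{eq:line}. The functor $M\mapsto\underline M$ identifies $D^b(\k)$ with $D^b_{\G_m}(\G_m,\k)$, and $a_*u_!\underline M=0$ because $\A^1$ is contractible. For any $\scrG\in D^b_{\G_m}(\A^1,\k)$, the triangle $u_!u^*\scrG\to\scrG\to s_*s^*\scrG\to$ therefore gives $a_*\scrG\cong s^*\scrG$. So $\Kir_*=\ker(a_*)$ is the essential image of the fully faithful functor $u_!$. Verdier duality gives the statement for $\Kir_!$.
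\end{proof}

\section{Iwahori--Whittaker Sheaves}

Following \cite{San}, put $D^b_{\IW,?}(\Gr,\k)=\Kir_?(\Gr,\k)$, and let $P_{\IW,?}(\Gr,\k)$ be its full subcategory of perverse objects. The proof of Theorem \ref{thm:main} will also show that the perverse $t$-structure restricts to $D^b_{\IW,?}(\Gr,\k)$, with this subcategory as its heart.

\subsection{Sheaves on a Single Orbit}

\begin{lemma}\label{lem:orbit}
On an orbit that is not relevant, every $H_0$-equivariant complex is negligible, so both Kirillov models vanish. For $\lambda\in\bfXv^+$, the functor
\[\chi_\lambda^*:D^b_{H_0}(\A^1,\k)\to D^b_{H_0}(O_\lambda,\k)\]
is an equivalence. It identifies the negligible objects on the two sides, and hence the Kirillov models.
\end{lemma}

\begin{proof}
Write the orbit as $H/A$, where $A\supset\G_m$ is the stabilizer of $L_\nu$. Since $H_0\backslash H\cong\A^1$, the functor $\For$ is pullback along the map of stacks $[\A^1/A]\to[\pt/A]$. We may replace $A$ by its image $\bar A$ in $\G_a\rtimes\G_m$, as the kernel is pro-unipotent.

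If the orbit is not relevant, then $A$ contains some $U_\alpha$, so $\bar A=\G_a\rtimes\G_m$. The map becomes $[\pt/\G_m]\to[\pt/\bar A]$, and pullback along it is an equivalence. If the orbit is $O_\lambda$, then $A\subset H_0$ and $\bar A=\G_m$. We thus get the same categories and the same functor $\For$ as for $H/H_0$. The identification is pullback along the projection $H/A\to H/H_0$, which is $\chi_\lambda$.
\end{proof}

\subsection{Standard and Costandard Objects}

For $\lambda\in\bfXv^+$ and $M\in D^b(\k)$, define
\[\Delta_\lambda(M)=i_{\lambda!}\chi_\lambda^*u_*\underline M[d_\lambda]\in D^b_{\IW,!}(\Gr,\k),\qquad
\nabla_\lambda(M)=i_{\lambda*}\chi_\lambda^*u_!\underline M[d_\lambda]\in D^b_{\IW,*}(\Gr,\k).\]
When $M$ is a module, these objects are perverse, since $u$ and $i_\lambda$ are affine embeddings and $\chi_\lambda$ is smooth. We write $\Delta_\lambda$ and $\nabla_\lambda$ when $M=\k$. Then $\DD\Delta_\lambda\cong\nabla_\lambda$, and $\End(\Delta_\lambda)=\k$.

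Let $\scrF\in D^b_{\IW,!}(\Gr,\k)$ and $\scrG\in D^b_{\IW,*}(\Gr,\k)$. By Lemmas \ref{lem:formal}, \ref{lem:line} and \ref{lem:orbit}, there are triangulated functors $W_\mu$ and $W^\mu$ with values in $D^b(\k)$ such that
\[i_\mu^*\scrF\cong\chi_\mu^*u_*\underline{W_\mu\scrF}[d_\mu],\qquad i_\mu^!\scrG\cong\chi_\mu^*u_!\underline{W^\mu\scrG}[d_\mu].\]
Concretely, $W_\mu\scrF[d_\mu]$ is the stalk of $\scrF$ at any point of $O_\mu$ where $\chi_\mu\neq0$.

\begin{lemma}\label{lem:W}
Let $\scrF$ and $\scrG$ be as above.
\begin{enumerate}
\item The object $\scrF$ is an iterated extension of the $\Delta_\mu(W_\mu\scrF)$, and $\scrG$ is an iterated extension of the $\nabla_\mu(W^\mu\scrG)$.
\item For $M\in D^b(\k)$,
\[\Hom(\scrF,\nabla_\mu(M))\cong\Hom(W_\mu\scrF,M),\qquad\Hom(\Delta_\mu(M),\scrG)\cong\Hom(M,W^\mu\scrG).\]
\item If $\Hom(\scrF,\nabla_\mu(M)[-n])=0$ for all modules $M$ and all $n>c$, then $W_\mu\scrF$ lies in degrees $\le c$.
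\end{enumerate}
\end{lemma}

\begin{proof}
For (1), filter the support by orbits; those that are not relevant contribute nothing, by Lemma \ref{lem:orbit}. By adjunction and Lemma \ref{lem:orbit}, part (2) reduces to
\[\Hom(u_*\underline N,u_!\underline{N'})\cong\Hom(u_*\underline N,u_*\underline{N'})\cong\Hom(N,N'),\]
which holds by Lemmas \ref{lem:formal}(1) and \ref{lem:line}. For (3), apply (2) to the truncation map from $W_\mu\scrF$ to its top cohomology.
\end{proof}

Let $\scrE=i_{0!}\chi_0^*s_*\k[d_0-1]$. This is the shifted constant sheaf on the hypersurface $\chi_0^{-1}(0)\subset O_0$, extended by zero.

\begin{lemma}\label{lem:minimal}
There are weak equivalences $\Delta_0\to\scrE\to i_{0!}\chi_0^*u_!\underline{\k}[d_0]\to\nabla_0$.
\end{lemma}

\begin{proof}
The first two come from Lemma \ref{lem:line}. The third is induced by $i_{0!}\to i_{0*}$. Its cone is supported on $\overline{O_0}\setminus O_0$, which contains no relevant orbit. Filtering by orbits, we see from Lemma \ref{lem:orbit} that this cone is negligible.
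\end{proof}

\begin{remark}\label{rem:compare}
The minimal standard object of the $!$-model in \cite{San} is our $\Delta_0$. That of the $*$-model is defined there by applying the left adjoint of the inclusion of $\Kir_*$ to $i_{0!}\chi_0^*u_!\underline{\k}[d_0]$. By Lemmas \ref{lem:formal}(1) and \ref{lem:minimal}, it is our $\nabla_0$. So the functors below are those of \cite{San}.
\end{remark}

\section{Geometric Casselman--Shalika Equivalence}

Define $\Phi_?:D^b_{\L^+G}(\Gr,\k)\to D^b_{\IW,?}(\Gr,\k)$ by
\[\Phi_!\scrF=\Delta_0\star\scrF,\qquad\Phi_*\scrF=\nabla_0\star\scrF.\]
Let $\Theta_?$ be the composite of $\Phi_?$ with the realization functor $D^bP_{\L^+G}(\Gr,\k)\to D^b_{\L^+G}(\Gr,\k)$ of \cite{Bei}. Here is the precise form of Theorem \ref{thm:intro}.

\begin{theorem}\label{thm:main}
For $?\in\{!,*\}$, the functor $\Phi_?$ is perverse $t$-exact, and
\[\Phi_?:P_{\L^+G}(\Gr,\k)\to P_{\IW,?}(\Gr,\k),\qquad\Theta_?:D^bP_{\L^+G}(\Gr,\k)\to D^b_{\IW,?}(\Gr,\k)\]
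are equivalences.
\end{theorem}

We have $\DD\circ\Phi_!\cong\Phi_*\circ\DD$. Lemmas \ref{lem:formal} and \ref{lem:minimal} give natural weak equivalences
\begin{equation}\label{eq:weak}
\Phi_!\scrF\to\scrE\star\scrF\to\Phi_*\scrF.
\end{equation}
These induce isomorphisms, compatible with the maps from $\Hom(\scrF,\scrG)$,
\begin{equation}\label{eq:three}
\Hom(\Phi_!\scrF,\Phi_!\scrG)\cong\Hom(\Phi_!\scrF,\Phi_*\scrG)\cong\Hom(\Phi_*\scrF,\Phi_*\scrG).
\end{equation}

\subsection{Exactness}

\begin{lemma}\label{lem:exact}
Both $\Phi_!$ and $\Phi_*$ send perverse sheaves to perverse sheaves, and hence are $t$-exact.
\end{lemma}

\begin{proof}
Let $\scrF$ be perverse. The restriction $m_0$ of $m$ to $\pr^{-1}(O_0)\cong O_0\times\Gr$ is the second projection, so it is affine. By the K\"unneth formula,
\[\Phi_!\scrF=m_{0!}(\chi_0^*u_*\underline{\k}[d_0]\tbox\scrF),\qquad\Phi_*\scrF=m_{0*}(\chi_0^*u_!\underline{\k}[d_0]\tbox\scrF).\]
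By \eqref{eq:line}, each left factor is an extension of the constant perverse sheaves on the smooth varieties $O_0$ and $\chi_0^{-1}(0)$. A twisted product is locally an ordinary external product, so both twisted products are perverse. Artin vanishing now gives $\Phi_!\scrF\in{}^pD^{\ge0}$ and $\Phi_*\scrF\in{}^pD^{\le0}$.

For $n>0$ and any module $M$, these bounds and \eqref{eq:weak} yield
\begin{align*}
\Hom(\Phi_!\scrF,\nabla_\mu(M)[-n])&\cong\Hom(\Phi_*\scrF,\nabla_\mu(M)[-n])=0,\\
\Hom(\Delta_\mu[n],\Phi_*\scrF)&\cong\Hom(\Delta_\mu[n],\Phi_!\scrF)=0.
\end{align*}
By Lemma \ref{lem:W}, every $W_\mu\Phi_!\scrF$ lies in degrees $\le0$ and every $W^\mu\Phi_*\scrF$ lies in degrees $\ge0$. Lemma \ref{lem:W}(1) then gives the remaining bounds $\Phi_!\scrF\in{}^pD^{\le0}$ and $\Phi_*\scrF\in{}^pD^{\ge0}$.
\end{proof}

\subsection{A Dimension Estimate}

For dominant $\mu\preceq\lambda$, consider the $T$-stable variety
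\[X_{\lambda,\mu}=O_0\cap z^{\zeta+\mu}\,\overline{\Gr^{\lambda^*}}\subset S_\zeta.\]
By \eqref{eq:position}, this is the fiber over $L_{\zeta+\mu}$ of the convolution map for $O_0$ and $\overline{\Gr^\lambda}$.

\begin{lemma}\label{lem:dim}
We have $X_{\lambda,\lambda}=\{L_\zeta\}$. If $\mu\prec\lambda$, every fiber of $\chi_0:X_{\lambda,\mu}\to\A^1$ has dimension less than $\langle\rho,\lambda-\mu\rangle$.
\end{lemma}

\begin{proof}
Put $e=\langle\rho,\lambda-\mu\rangle$. Translating \ref{G2} by $z^{\zeta+\mu}$ gives, for all $\eta\in\bfXv$,
\begin{equation}\label{eq:dim}
\dim\bigl(S_\eta\cap z^{\zeta+\mu}\,\overline{\Gr^{\lambda^*}}\bigr)\le e-\langle\rho,\zeta-\eta\rangle.
\end{equation}
In particular $\dim X_{\lambda,\mu}\le e$. Thus $X_{\lambda,\lambda}$ is finite, so its points are fixed by $T$. It contains $L_\zeta$, and by \ref{G3} it contains no other point.

Now let $\mu\prec\lambda$, so that $e\ge1$. We must show that $\chi_0$ is nonconstant on each $e$-dimensional irreducible component $Z$ of $X_{\lambda,\mu}$. Note that $Z$ is $T$-stable, as $T$ is connected.

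By \ref{G1}, the set $\overline Z\setminus S_\zeta$ is a proper hyperplane section of the projective variety $\overline Z$. It is therefore nonempty of dimension $e-1$. It is covered by finitely many $S_\eta$ with $\eta\prec\zeta$, so by \eqref{eq:dim} it meets one with $\langle\rho,\zeta-\eta\rangle=1$. This means that $\eta=\zeta-\alpha^\vee=s_\alpha\zeta$ for a simple root $\alpha$. By \ref{G3}, we get
\[L_{s_\alpha\zeta}\in\overline Z.\]

Suppose that $\chi_0$ is constant on $Z$. For $y\in Z$, the function $t\mapsto\chi_0(ty)=\sum_\beta\beta(t)\chi_0^\beta(y)$ is then constant on $T$. Linear independence of characters gives $\chi_0^\alpha(y)=0$. Write $y=v\,x_\alpha(f)L_\zeta$ with $v\in\L^+U^\alpha$ and $f$ a power series. Then $f(0)=0$, and since $\langle\alpha,\zeta\rangle=1$, the element $x_\alpha(f)$ fixes $L_\zeta$. Hence $Z\subset\L U^\alpha\cdot L_\zeta$. As $\dot s_\alpha$ normalizes $U^\alpha$, it follows that $\dot s_\alpha Z\subset S_{\zeta-\alpha^\vee}$. But then
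\[L_\zeta=\dot s_\alpha L_{s_\alpha\zeta}\in\dot s_\alpha\overline Z\subset\overline{S_{\zeta-\alpha^\vee}},\]
which contradicts \ref{G1}.
\end{proof}

\subsection{Images of Standard and Costandard Objects}

Put $C_{\lambda,\mu}(\k)=W_\mu\Phi_!\scrJ_!(\lambda,\k)$. This is a shifted stalk, so \ref{S1} gives
\begin{equation}\label{eq:scalars}
C_{\lambda,\mu}(\k)\cong\k\otimes_\Z^LC_{\lambda,\mu}(\Z).
\end{equation}
Since $\Phi_!\scrJ_!(\lambda)$ is supported on $\overline{O_\lambda}$, this complex vanishes unless $\mu\preceq\lambda$.

\begin{lemma}\label{lem:stalk}
We have $C_{\lambda,\lambda}(\k)\cong\k$. If $\mu\prec\lambda$, then $C_{\lambda,\mu}(\k)$ lies in degrees $\le-1$.
\end{lemma}

\begin{proof}
Take $g\in I_u^+$ with $\chi(g)\ne0$. By Lemma \ref{lem:dim}, the complex $\Delta_0\tbox\scrJ_!(\lambda)$ has a single nonzero stalk on the fiber of $m$ over $gL_{\zeta+\lambda}$. This stalk is $(\Delta_0)_{gL_\zeta}\otimes^L\scrJ_!(\lambda)_{L_\lambda}=\k[d_\lambda]$, which proves the first claim.

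Let $\mu\prec\lambda$, and put $\scrF=j_{\lambda!}\underline{\k}[\langle2\rho,\lambda\rangle]$. There is a triangle ${}^p\tau^{\le-1}\scrF\to\scrF\to\scrJ_!(\lambda)\to$. By Lemmas \ref{lem:exact} and \ref{lem:W}(3), the functor $W_\mu\Phi_!$ sends its first term to degrees $\le-1$. So it suffices to prove the bound for $W_\mu\Phi_!\scrF$.

For $g\in I_u^+$, base change and \eqref{eq:position} identify the stalk of $\scrE\star\scrF$ at $gL_{\zeta+\mu}$ with
\[R\Gamma_c(Y,\k)[d_\lambda-1],\qquad Y=\chi_0^{-1}(0)\cap gz^{\zeta+\mu}\,\Gr^{\lambda^*}.\]
The variety $g^{-1}Y$ lies in the fiber of $\chi_0:X_{\lambda,\mu}\to\A^1$ over $-\chi(g)$. Hence $2\dim Y\le d_\lambda-d_\mu-2$ by Lemma \ref{lem:dim}. The ordinary cohomology sheaves of $i_\mu^*(\scrE\star\scrF)$ therefore lie in degrees $\le-d_\mu-1$. For a module $M$, the complex $\chi_\mu^*u_!\underline M$ is an ordinary sheaf. Using \eqref{eq:weak}, we obtain for all $n\ge0$
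\[\Hom(\Phi_!\scrF,\nabla_\mu(M)[-n])\cong\Hom\bigl(i_\mu^*(\scrE\star\scrF),\chi_\mu^*u_!\underline M[d_\mu-n]\bigr)=0.\]
We conclude by Lemma \ref{lem:W}(3).
\end{proof}

Since $O_\lambda$ is open in $\overline{O_\lambda}$, adjunction gives a map $\Delta_\lambda\to\Phi_!\scrJ_!(\lambda)$ that is an isomorphism over $O_\lambda$. Complete it to a triangle in $D^b_{\IW,!}(\Gr,\k)$:
\begin{equation}\label{eq:K}
\scrK_\lambda\to\Delta_\lambda\to\Phi_!\scrJ_!(\lambda)\to,\qquad
W_\mu\scrK_\lambda\cong\begin{cases}C_{\lambda,\mu}(\k)[-1]&\text{if }\mu\prec\lambda,\\0&\text{otherwise.}\end{cases}
\end{equation}
We will show that $\scrK_\lambda=0$. The next lemma supplies the input from characteristic zero.

\begin{lemma}\label{lem:ext1}
Let $\k=\Q$ and $\mu\preceq\lambda$. Then $\Hom(\Phi_!\IC_\lambda,\Phi_*\IC_\mu[1])=0$.
\end{lemma}

\begin{proof}
Write $E(\scrF,\scrG)=\Hom(\Phi_!\scrF,\Phi_*\scrG[1])$.

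\emph{Step 1: $E(\IC_\nu,\IC_\nu)=0$ for all $\nu\in\bfXv^+$.} Verdier duality and Lemma \ref{lem:W}(2) give
\[\Hom(\Delta_\eta[n],\Phi_*\IC_\nu)\cong\Hom(\Phi_!\IC_\nu,\nabla_\eta[-n])\cong H^n(C_{\nu,\eta}(\Q))^*.\]
By Lemma \ref{lem:stalk}, this vanishes if $\eta\prec\nu$ and $n\ge0$, and also if $\eta=\nu$ and $n=-1$. By Lemmas \ref{lem:W}(1) and \ref{lem:stalk}, the object $\scrK_\nu$ is an iterated extension of objects $\Delta_\eta[n]$ with $\eta\prec\nu$ and $n\ge0$. So both outer terms vanish in the exact sequence
\[\Hom(\scrK_\nu,\Phi_*\IC_\nu)\to E(\IC_\nu,\IC_\nu)\to\Hom(\Delta_\nu[-1],\Phi_*\IC_\nu)\]
obtained from \eqref{eq:K}.

\emph{Step 2: reduction to Step 1.} By \ref{S2}, the object $\IC_\lambda$ is dualizable for convolution, with dual $\IC_{\lambda^*}$. Hence $(-)\star\IC_{\lambda^*}$ is right adjoint to $(-)\star\IC_\lambda$, and
\begin{equation}\label{eq:rigid}
E(\IC_\lambda,\IC_\mu)\cong E(\IC_0,\IC_\mu\star\IC_{\lambda^*}).
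\end{equation}
The object $\IC_\mu\star\IC_{\lambda^*}$ is a direct sum of objects $\IC_\eta$ with $\eta$ in the coroot lattice. It remains to prove that $E(\IC_0,\IC_\eta)=0$ for such $\eta$.

Let $V_\eta$ be the corresponding irreducible representation. Its zero weight space is nonzero, since $\eta$ lies in the root lattice of $G^\vee$. Choose $\nu\in\bfXv^+$ such that $\nu+\gamma$ is dominant for every weight $\gamma$ of $V_\eta$. By the Weyl character formula, $V_\eta\otimes V_\nu$ is the direct sum of the $V_{\nu+\gamma}$, with the weights $\gamma$ counted with multiplicity. In particular it contains $V_\nu$, so $V_\eta$ is a summand of $V_\nu\otimes V_\nu^*$. Applying \eqref{eq:rigid} to the pair $(\nu,\nu)$, we see that $E(\IC_0,\IC_\eta)$ is a summand of $E(\IC_\nu,\IC_\nu)=0$.
\end{proof}

\begin{proposition}\label{prop:standard}
For all $\k$ and all $\lambda\in\bfXv^+$, we have $\Phi_!\scrJ_!(\lambda)\cong\Delta_\lambda$ and $\Phi_*\scrJ_*(\lambda)\cong\nabla_\lambda$.
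\end{proposition}

\begin{proof}
The two statements are Verdier dual by \ref{S1}. We argue by induction on $\lambda$, for all rings at once. By \eqref{eq:scalars}, \eqref{eq:K} and Lemma \ref{lem:W}(1), it suffices to prove that $C_{\lambda,\mu}(\Z)=0$ for all $\mu\prec\lambda$. Suppose that the set $\Sigma$ of $\mu\prec\lambda$ for which this fails is nonempty, and let $\mu$ be a maximal element of $\Sigma$.

Take coefficients in $\F_p$ for a prime $p$. Then $\scrK_\lambda$ is the fiber of a map of perverse sheaves, so it lies in ${}^pD^{\ge0}$. It is supported on $\bigcup_{\eta\in\Sigma}\overline{O_\eta}$, in which $O_\mu$ is open. Hence $i_\mu^*\scrK_\lambda=i_\mu^!\scrK_\lambda$ lies in ${}^pD^{\ge0}$. Restricting to the open set where $\chi_\mu\ne0$, we see that $W_\mu\scrK_\lambda=C_{\lambda,\mu}(\F_p)[-1]$ lies in degrees $\ge0$. Together with Lemma \ref{lem:stalk}, this shows that $C_{\lambda,\mu}(\F_p)$ is concentrated in degree $-1$.

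Any $p$-torsion in the cohomology of $C_{\lambda,\mu}(\Z)$ would contribute to $C_{\lambda,\mu}(\F_p)$ in two adjacent degrees. Since $p$ is arbitrary, $C_{\lambda,\mu}(\Z)$ is a free abelian group placed in degree $-1$. By Lemma \ref{lem:W}(2), its rank is the dimension over $\Q$ of $\Hom(\Phi_!\IC_\lambda,\nabla_\mu[1])$. By induction, $\nabla_\mu\cong\Phi_*\IC_\mu$ over $\Q$. The rank is therefore zero by Lemma \ref{lem:ext1}, contradicting $\mu\in\Sigma$.
\end{proof}

\subsection{Completing the Proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Exactness is Lemma \ref{lem:exact}. We next show that $\Theta_?$ is fully faithful. By \eqref{eq:three} we may take $?={!}$. By Lemma \ref{lem:satake}(2), it is enough to prove that the maps
\begin{equation}\label{eq:ff}
\Ext^n_{P_{\L^+G}(\Gr,\k)}(\scrJ_!(\lambda),\scrJ_*(\mu))\to\Hom(\Phi_!\scrJ_!(\lambda),\Phi_!\scrJ_*(\mu)[n])
\end{equation}
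are bijective. By \eqref{eq:three}, Proposition \ref{prop:standard} and Lemma \ref{lem:W}(2), the target is
\[\Hom(\Delta_\lambda,\nabla_\mu[n])\cong\Hom(W_\mu\Delta_\lambda,\k[n]).\]
In view of Lemma \ref{lem:satake}(1), both sides of \eqref{eq:ff} vanish unless $\lambda=\mu$ and $n=0$. In that case the source is freely generated by $\xi_\lambda$. The cone of $\Phi_!(\xi_\lambda)$ is supported on $\bigcup_{\eta\prec\lambda}\overline{O_\eta}$, which is disjoint from $O_\lambda$. So it receives no nonzero map from any shift of $\Delta_\lambda$. Composition with $\Phi_!(\xi_\lambda)$ therefore identifies $\End(\Delta_\lambda)=\k$ with the target of \eqref{eq:ff}. Thus $\Phi_!(\xi_\lambda)$ freely generates the target, and $\Theta_?$ is fully faithful.

The essential image of $\Theta_!$ is now a triangulated subcategory. It contains $\Delta_\lambda(P)\cong\Phi_!(P\otimes\scrJ_!(\lambda))$ for every projective module $P$. As $\k$ has finite global dimension, it contains $\Delta_\lambda(M)$ for every $M\in D^b(\k)$. By Lemma \ref{lem:W}(1), the functor $\Theta_!$ is essentially surjective. The same argument with $\nabla_\lambda$ and $\scrJ_*(\lambda)$ applies to $\Theta_*$.

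Finally, $\Theta_?$ is $t$-exact as a functor to $D^b_{H_0}(\Gr,\k)$. Its essential image $D^b_{\IW,?}(\Gr,\k)$ is therefore stable under perverse truncation, and ${}^pH^n(\Theta_?C)\cong\Phi_?(H^nC)$ for every complex $C$. Since $\Theta_?$ is faithful, $\Theta_?C$ is perverse exactly when $C$ has cohomology only in degree $0$. So $\Theta_?$ restricts to an equivalence $P_{\L^+G}(\Gr,\k)\to P_{\IW,?}(\Gr,\k)$, and this restriction is $\Phi_?$.
\end{proof}

\end{document}
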